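\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}

\begin{document}

\title{Throughput--Peak Power Trade-off in Extended Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an extended wireless network of $n$ nodes with random phase fading and path loss exponent $2<\alpha<3$. The known schemes that attain the cut-set throughput $n^{2-\alpha/2}$ put an energy of about $n^{\alpha/2-1}$ into one fading block, through either a high peak power or a long spreading sequence. We prove that this is unavoidable if each transmitted block is chosen before its phases are known, even when all nodes learn all past phases for free. For $\alpha\ge 14/5$ we determine the scaling exponent of the capacity under every peak constraint. In particular, with bounded peak power and bounded coherence length, nearest-neighbor multihop is optimal in this range up to logarithmic factors, although the cut-set bound is polynomially larger. For $\alpha<5/2$ we show that cooperation beats multihop without any bursts. For smaller $\alpha$ than $14/5$ our bounds on the full trade-off do not meet in general.
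\end{abstract}

\section{Introduction}
\label{sec:intro}

Cooperation among distant radios can raise the throughput of a large wireless network by a polynomial factor. Long links are weak, however, and the known ways of using them efficiently ask each radio to save its energy and release it in rare bursts. Amplifiers have a limited peak power, and fading channels stay constant for a limited time. It is therefore important to know whether the bursts are necessary.

The study of throughput scaling began with \cite{GK}, where multihop was shown to carry an aggregate rate of order about $\sqrt n$. For networks of constant density, multihop was proved to be order-optimal among all codes for path loss exponents $\alpha>6$ \cite{XK04}, and later for $\alpha>4$ \cite{XK06}. The picture under an average power constraint was completed in \cite{OLT}. Up to factors $n^{o(1)}$, the capacity is $\sqrt n$ for $\alpha\ge3$ and $n^{2-\alpha/2}$ for $2\le\alpha<3$. The latter rate is attained by a bursty form of hierarchical cooperation, and it was extended to arbitrary node placements in \cite{NGS}.

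Both \cite{OLT} and \cite{NGS} note the high peak-to-average power ratio of their schemes, and point out that the bursts can be placed in frequency or in code space instead of time. This remedy needs the channel to stay constant over the symbols across which a burst is spread. In either form, the product of the peak-to-average ratio and the coherence length grows at least like $n^{\alpha/2-1}$. These works leave open whether some other scheme can do with less, and what the capacity is when this product is limited. The usual cut-set bound cannot decide the matter. It lets the receivers beyond the cut pool their observations for free, and it has order $n^{2-\alpha/2}$ even for constant-envelope signals.

In this paper we show that a product of $n^{\alpha/2-1-o(1)}$ is necessary for every $2<\alpha<3$. We also characterize the whole trade-off for $\alpha\ge14/5$, and for $\alpha\ge1+\sqrt3$ when the phases change at every symbol. The main result is an outer bound that is polynomially smaller than the cut-set bound. We work on a regular grid and give all nodes all \emph{past} phases. The model of \cite{OLT} also reveals the current phases to the transmitters, and our outer bound does not cover that assumption.\footnote{Logarithms are natural. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\alpha$, and on $\epsilon$ where it appears. $D(\cdot\|\cdot)$ is the Kullback--Leibler divergence.}

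Related converses that improve on the cut-set bound are known for the Gaussian relay channel \cite{WO}, for diamond networks \cite{ND}, and for distributed receivers that do not know the codebook \cite{SSS}. They treat fixed layered topologies, whereas here the relays know the code and may interact without limit. The bound of \cite{FMM} has a different cause, namely a shortage of spatial degrees of freedom, which does not occur with independent phases. Our proof is closer to communication lower bounds for distributed estimation \cite{BHO}. It adapts the interactive strong data processing inequality of \cite{LCV,HLPS} to signals that are dependent and are chosen with feedback.

Section~\ref{sec:model} defines the model. Section~\ref{sec:ach} gives the achievable trade-off, Section~\ref{sec:outer} the outer bound, and Section~\ref{sec:disc} compares them. All proofs are in the appendices.

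\section{Network Model and Problem Formulation}
\label{sec:model}

The $n=L^2$ nodes occupy the grid $\{1,\ldots,L\}^2$, where $L\ge8$ is a power of two. The distance between nodes $k$ and $i$ is $r_{ki}$. Throughout, $2<\alpha<3$.

\begin{defn} {\bf (Channel)}
Time is divided into slots of $w\ge1$ symbols. In slot $t$ node $i$ sends $X_i[t]\in\mathbb C^w$, and node $k$ receives
\[
Y_k[t]=\sum_{i\ne k}g_{ki}[t]X_i[t]+Z_k[t],\qquad g_{ki}[t]=r_{ki}^{-\alpha/2}h_{ki}[t].
\]
The phases $h_{ki}[t]$ are uniform on the unit circle, the noises $Z_k[t]$ are $\CN(0,I_w)$, and all of these variables are independent.
\hfill$\lozenge$
\end{defn}

For $w=1$ this is fast fading. For $w>1$ a slot models one OFDM symbol or one spreading sequence within a coherence block.

\begin{defn} {\bf (Codes)}
A \emph{traffic} assigns a rate, in nats per symbol, to each ordered pair of nodes. The messages are independent and uniform. In a code of $N$ slots, $X_i[t]$ is any function of the messages of node $i$, of its own observations in earlier slots, and of all phases in the network in earlier slots. A decoder uses its own messages, its observations and all phases. The inputs satisfy
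\begin{equation}\label{eq:power}
\sum_{t=1}^N\EE\|X_i[t]\|^2\le wN,\qquad \|X_i[t]\|^2\le\kappa ,
\end{equation}
where $\kappa\ge w$ is the \emph{peak energy}. A traffic is \emph{achievable} if the error probability can be made to vanish as $N\to\infty$.
\hfill$\lozenge$
\end{defn}

Thus $\kappa$ is the product of the slot length $w$ and the peak-to-average ratio $\kappa/w$. Both $w$ and $\kappa$ may depend on $n$.

\begin{defn} {\bf (Throughput--Peak Power Trade-off)}
$T^*(n,\kappa)$ is the supremum of the values $T$ for which the traffic with rate $T/(n(n-1))$ between all ordered pairs is achievable.
\hfill$\lozenge$
\end{defn}

The choice of uniform traffic is not important. Our inner bound serves every source--destination pairing, and our outer bound limits the total rate from one half of the grid to the other under any traffic.

The results are stated in terms of the length
\[
\ell_0=\min\big\{\kappa^{1/(\alpha-2)},\sqrt n\big\}.
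\]
Up to a constant, this is the largest $\ell$ for which $\ell^2$ nodes at peak energy produce unit received energy at distance $\ell$.

\section{Achievable Throughput--Peak Power Trade-off}
\label{sec:ach}

The inner bound combines two ingredients.

{\bf Distributed matched filtering:} all nodes of a square repeat symbols intended for the same distant destination. A cluster of nodes around that destination listens, and applies one matched filter per source. Moving all the noisy observations across the cluster would cost too much. Instead, the cluster is tiled with small squares. Each small square reduces its observations to partial sums, which are added along a tree. Many well separated squares transmit at once.

{\bf Recursion:} the partial sums are carried by the same scheme at a smaller scale, starting from multihop.

The recursion follows \cite{OLT}, and matched filtering at relay clusters appears in \cite{NGS}. Multihop between cooperating clusters, to which the scheme reduces for $\alpha\ge5/2$, appears in \cite{OJTL,NGS}.

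\begin{theorem}\label{thm:ach}
For every $\epsilon>0$ and all $\kappa\ge w\ge1$,
\[
T^*(n,\kappa)\ \ge\ c\,n^{-\epsilon}\,\ell_0^{\,4-\alpha}\Big(\frac{\sqrt n}{\ell_0}\Big)^{2-\gamma_a},
\qquad \gamma_a=\min\big\{1,\sqrt{2\alpha-4}\big\}.
\]
Moreover, $T^*(n,\kappa)\ge c\sqrt n$.
\hfill$\square$
\end{theorem}

For $\kappa\ge n^{\alpha/2-1}$ this recovers the exponent $2-\alpha/2$ of \cite{OLT}. For $\kappa=w=1$ and $\alpha<5/2$ it gives the exponent $1-\sqrt{\alpha/2-1}$, which exceeds $1/2$. The proof is in Appendix~\ref{app:ach}.

\section{Outer Bound}
\label{sec:outer}

The outer bound has the same form as Theorem~\ref{thm:ach}.

\begin{theorem}\label{thm:outer}
For all $\kappa\ge w\ge1$,
\[
T^*(n,\kappa)\ \le\ C(\log n)^5\,\ell_0^{\,4-\alpha}\Big(\frac{\sqrt n}{\ell_0}\Big)^{2-\gamma_c},
\qquad
\gamma_c=\begin{cases}
\min\big\{1,\frac{\alpha^2-4}{2\alpha-2}\big\}, & w=1,\\[3pt]
\min\big\{1,\frac{6(\alpha-2)}{\alpha+2}\big\}, & w>1.
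\end{cases}
\]
\hfill$\square$
\end{theorem}

The right side equals $C(\log n)^5n^{2-\alpha/2}(\ell_0/\sqrt n)^{\gamma_c-(\alpha-2)}$, and $\gamma_c>\alpha-2$ in both cases. Together with Theorem~\ref{thm:ach}, this identifies the peak energy needed to meet the cut-set bound.

\begin{corollary}\label{cor:threshold}
For every $2<\alpha<3$, we have $T^*(n,\kappa)\ge n^{2-\alpha/2-o(1)}$ if and only if $\kappa\ge n^{\alpha/2-1-o(1)}$.
\hfill$\square$
\end{corollary}

When $\gamma_c=1$, the two theorems agree for every $\kappa$.

\begin{corollary}\label{cor:exact}
Suppose that $\alpha\ge14/5$, or that $w=1$ and $\alpha\ge1+\sqrt3$. Then
\[
T^*(n,\kappa)=n^{1/2+o(1)}\,\ell_0^{\,3-\alpha}.
\]
If in addition $\kappa$ is bounded, then $T^*(n,\kappa)=O(\sqrt n\,(\log n)^5)$, so multihop is optimal up to logarithmic factors.
\hfill$\square$
\end{corollary}

The reason for the loss is as follows. Far from the cut, the signal from the other side is a small perturbation of the noise at each node. A cluster of side $a$ collects $a^2$ noisy observations per symbol, but it can influence the rest of the network at a rate of only about $a^{4-\alpha}$. It must therefore discard most of what it hears. If it cannot predict the perturbation, it discards most of the signal together with the noise. Whatever many clusters can predict is largely common to them, and can be paid for once. Appendix~\ref{app:dpi} proves the data processing inequality that makes this precise, and Appendix~\ref{app:outer} applies it to the network.

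\section{Discussion}
\label{sec:disc}

Table~\ref{tab:exp} lists the exponents of $n$ for bounded $\kappa$, that is, for a fixed radio and a fixed coherence length. In this regime the scaling $n^{2-\alpha/2}$ is unattainable throughout $2<\alpha<3$. The path loss exponent above which multihop is optimal, which is $3$ under an average power constraint, now lies between $5/2$ and $14/5$. For $w=1$ it lies between $5/2$ and $1+\sqrt3\approx2.73$.

\begin{table}[ht]
\centering
\caption{Throughput exponents for bounded peak energy.}
\label{tab:exp}
\begin{tabular}{c|cccc}
$\alpha$ & cut-set & Theorem~\ref{thm:outer}, $w>1$ & Theorem~\ref{thm:outer}, $w=1$ & Theorem~\ref{thm:ach}\\ \hline
$2.2$ & $0.900$ & $0.857$ & $0.825$ & $0.684$\\
$2.5$ & $0.750$ & $0.667$ & $0.625$ & $0.500$\\
$2.8$ & $0.600$ & $0.500$ & $0.500$ & $0.500$
\end{tabular}
\end{table}

Corollary~\ref{cor:threshold} holds on the whole range $2<\alpha<3$. Below the thresholds of Corollary~\ref{cor:exact}, however, we have not determined the exponent for smaller $\kappa$. One source of slack is that our proof lets each cluster communicate with its surroundings at the cut-set rate, although the same obstruction should apply at that scale too. We conjecture that the exponent of Theorem~\ref{thm:ach} is optimal. It would also be of interest to treat nodes that react to their observations within a long coherence block, which our model does not allow when $w>1$.

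\appendices

\section{Proof of Theorem~\ref{thm:ach}}
\label{app:ach}

In all appendices we write $s=\alpha-2\in(0,1)$ and use
\begin{equation}\label{eq:sum}
\sum_{x\in\mathbb Z^2:\,|x|\ge d}|x|^{-\alpha}\le C d^{-s},\qquad d\ge1 .
\end{equation}
Side lengths are powers of two. An \emph{$\ell$-square} is a part of the partition of the grid into squares of side $\ell$.

A traffic has \emph{range} $\ell$ if each source and its destination differ by at most $\ell$ in both coordinates. Its \emph{load} is the largest total rate sent or received by a node. Let $\tau(\ell)$ be the infimum of the numbers $\tau$ such that every traffic of range $\ell$ and load $1/\tau$ is achievable. Then $T^*\ge n/\tau(L)$. Achievable traffics can be time-shared. By pipelining many blocks, they can also serve as reliable links in a procedure with several stages.

For $1\le p\le\kappa$, a \emph{use at power $p$} is one coordinate of one slot in which the active nodes send $\pm\sqrt p$. We run $q=\min\{w,\lfloor\kappa/p\rfloor\}$ independent copies of a scheme on different coordinates, and add idle slots to satisfy \eqref{eq:power}. Since $\kappa\ge w$, a use then costs at most $\max\{w/q,p\}\le2p$ symbols. Successive uses of one copy see independent phases.

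\begin{lemma}\label{lem:rec}
\begin{enumerate}
\item[(i)] $\tau(1)\le C$.
\item[(ii)] $\tau(\ell)\le C(\ell/a)\,\tau(a)$ for $a\le\ell\le L$.
\item[(iii)] If $\ell\le L/8$, $1\le p\le\min\{\kappa,\ell^s\}$ and $a^2\le p\,\ell^{2-s}$, then
\[
\tau(\ell)\le C\Big(\frac{p\,\ell^2}{a^2}+\frac{\ell^s}{p}\,\tau(a)\log n\Big).
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(ii) Spread each message evenly over the nodes of the $a$-square of its source. Move it along a row and then along a column of $a$-squares, and collect it at the destination. Each hop has range $a$. A square handles only messages that start in $O(\ell/a)$ squares of its row or end in $O(\ell/a)$ squares of its column. Hence the load grows by a factor $O(\ell/a)$.

(iii) Call two $\ell$-squares \emph{partners} if their indices are at $\ell_\infty$-distance $2$ or $3$. Any two equal or touching squares have a common partner. We relay each message through such a partner, spreading it evenly over its nodes as in \cite{VB}. It thus suffices to provide equal rates from every node of $\mathcal A$ to every node of $\mathcal B$, for all partners $(\mathcal A,\mathcal B)$. Group these pairs by their offset and by the index of $\mathcal A$ modulo $8$, and serve the $O(1)$ groups in turn. Within a group, every transmitter is at distance at least $\ell$ from every receiver. By \eqref{eq:sum}, the received power is at most $Cp\,\ell^{-s}\le C$.

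Let $b$ be the largest power of two with $b^2\le a^2\ell^s/p$. The hypotheses give $a\le b\le\ell$. A \emph{frame} has one session for each $j\in\mathcal B$. The session consists of $M$ uses at power $p$, in which each $i\in\mathcal A$ repeats a sign intended for $j$. Consider
\[
z_{ij}=\sum_{\text{uses}}\ \sum_{k}\overline{h_{ki}}\,Y_k ,
\]
where $k$ runs over the $b$-square of $j$. The term that carries the sign of $i$ has magnitude at least $c\sqrt p\,Mb^2\ell^{-\alpha/2}$. The other terms have mean zero and are uncorrelated, with total variance at most $CMb^2$. The signal-to-noise ratio is therefore at least $c\,pMb^2\ell^{-\alpha}\ge cMa^2/\ell^2$.

Take $M=\lceil C_0\ell^2/a^2\rceil$ with $C_0$ large. By Chebyshev's inequality, the sign of $\mathrm{Re}\,z_{ij}$ is wrong with probability at most $1/8$, even after an additive error of magnitude $1$. Random coding across frames then gives $c$ nats per pair and per frame. Each node thus sends or receives $c\ell^2$ nats in $\ell^2M$ uses. This accounts for the first term.

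It remains to bring the numbers $z_{ij}$ to $j$. Tile the $b$-square of $j$ with $a$-squares. In each of them, let the \emph{collector} for $j$ be the node whose position in that square is the position of $j$ in its own. The collector gathers the $a^2M$ observations of its square and forms the $\ell^2$ partial sums, one for each $i$. These are added along a spanning tree of adjacent $a$-squares rooted at $j$. All transfers have range $a$.

A node observes $b^2$ sessions and is a collector for $b^2/a^2$ of them. Hence it sends and receives at most $Cb^2M$ numbers per frame. Clip each number at $n^C$ and round it to precision $n^{-C}$. This takes $O(\log n)$ nats, and for large $C$ it changes $z_{ij}$ by more than $1$ with probability at most $1/8$. The local load per delivered nat is at most $Cb^2M\ell^{-2}\log n\le C(\ell^s/p)\log n$, which gives the second term.

(i) Let all nodes repeat a sign at power $1$ a constant number of times, for each of the eight neighbors in turn. By \eqref{eq:sum} the interference has bounded power, so the same matched filter works with a single receiver.
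\end{IEEEproof}

Parts (i) and (ii) give $\tau(\ell)\le C\ell$, and so $T^*\ge c\sqrt n$. Let $\ell_1$ be the largest power of two not exceeding $\min\{\ell_0,L/8\}$.

Suppose that $\tau(\ell)\le C\ell^\gamma(\log n)^j$ for all $\ell\le\ell_1$, where $\gamma>s$. Apply (iii) with $p=\ell^s$ and with $a$ the largest power of two not exceeding $\ell^{(2+s)/(2+\gamma)}$. This gives the same bound with $j+1$ and $\gamma'=(2+s)\gamma/(2+\gamma)$. Starting from $\gamma=1$, the exponents decrease to $s$. After a number of steps depending only on $\alpha$ and $\epsilon$, we obtain $\tau(\ell_1)\le C\tau_1$, where $\tau_1=n^{\epsilon/2}\ell_1^s$.

By (ii), $\tau(x\ell_1)\le C\tau_1x$, which proves the theorem for $s\ge1/2$. Let $s<1/2$, and suppose that $\tau(x\ell_1)\le C\tau_1x^\gamma(\log n)^j$ whenever $\ell_1\le x\ell_1\le L/8$. Apply (iii) with $p=\ell_1^s$ and $a=y\ell_1$, where $y$ is the largest power of two not exceeding $x^{(2-s)/(2+\gamma)}$. The hypotheses hold because $y^2\le x^{2-s}$, and
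\[
\tau(x\ell_1)\le C\tau_1\big(x^2/y^2+x^sy^\gamma\big)(\log n)^{j+1}\le C\tau_1x^{\gamma'}(\log n)^{j+1},\qquad \gamma'=\frac{2\gamma+2s}{2+\gamma}.
\]
Starting from $\gamma=1$, the exponents decrease to $\sqrt{2s}=\gamma_a$. A last application of (ii) gives $\tau(L)\le Cn^\epsilon\ell_0^s(L/\ell_0)^{\gamma_a}$, as required. \hfill$\blacksquare$

\section{A Data Processing Inequality with Feedback}
\label{app:dpi}

Fix $\rho>0$ and $\lambda\ge1$ such that
\begin{equation}\label{eq:theta}
\theta:=16\lambda^2\rho\le\tfrac12 ,
\end{equation}
and put $\sigma^2=3/4-\rho^2\ge1/2$. For a complex random variable $G$ with finite fourth moment, let $S=G+Z$ with an independent $Z\sim\CN(0,\sigma^2)$, and define
\[
\xi(G)=C_1\sqrt{(1+\EE|G|^4)\ \PP(|G|>\lambda\rho\ \text{ or }\ |S|>\lambda)},
\]
where $C_1$ is a large absolute constant. The first lemma is a version of the interactive inequality of \cite{LCV,HLPS}. Its contraction step is the argument of \cite{DJW}.

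\begin{lemma}\label{lem:one}
Let $V$ be the transcript of a finite-round protocol between a party that holds $G$ and a party that holds $S$, each with private randomness. Then
\[
I(G;S)-I(G;S|V)\le\theta^2\,I(G,S;V)+\xi(G).
\]
\end{lemma}

\begin{IEEEproof}
Let $E$ be the event $\{|G|\le\lambda\rho\}\cap\{|S|\le\lambda\}$, and let $\delta=\PP(E^c)$. Condition on $E$ and on any initial part of the transcript. The law of $(G,S)$ is then a product measure tilted by $\exp(2\,\mathrm{Re}(G\overline S)/\sigma^2)$, and the exponent is at most $\theta/4$ in absolute value. So the conditional density $k(y|x)$ of either variable given the other satisfies $k_0(y)\le k(y|x)\le e^\theta k_0(y)$, where $k_0=\inf_xk(\cdot|x)$.

For two input laws $P$ and $Q$, it follows that $|Pk-Qk|\le(e^\theta-1)\,d_{\rm TV}(P,Q)\,k_0$. Pinsker's inequality now gives
\[
D(Pk\|Qk)\le\chi^2(Pk\|Qk)\le(e^\theta-1)^2d_{\rm TV}(P,Q)^2\le\theta^2D(P\|Q).
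\]
Hence each message carries at most $\theta^2$ times as much information about the receiver's variable as about the sender's. The former quantity is the amount by which the message lowers the conditional mutual information of $G$ and $S$. Summing over the messages, we get
\[
I(G;S|E)-I(G;S|V,E)\le\theta^2I(G,S;V|E),
\]
where the conditioning is on the event $E$.

Since $E$ is a product event, $I(G;S|V)\ge(1-\delta)I(G;S|V,E)$. Since $E$ is determined by $(G,S)$, we have $(1-\delta)I(G,S;V|E)\le I(G,S;V)$. Finally, with $h_2$ the binary entropy and $\varphi$ the density of $Z$,
\begin{align*}
I(G;S)&\le h_2(\delta)+(1-\delta)I(G;S|E)+\delta\,I(G;S|E^c),\\
\delta\,I(G;S|E^c)&\le\EE\Big[1_{E^c}\log\frac{\varphi(S-G)}{\PP(E^c|G)\,\varphi(S)}\Big]\le h_2(\delta)+2\,\EE\big[1_{E^c}|S|^2\big].
\end{align*}
By the Cauchy--Schwarz inequality and $h_2(\delta)\le2\sqrt\delta$, the error terms sum to at most $\xi(G)$.
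\end{IEEEproof}

Now let two parties, an \emph{environment} and a \emph{cluster}, have independent private randomness. They perform a fixed finite sequence of steps of three kinds:
\begin{itemize}
\item a \emph{letter}: the environment chooses $G_j$, with $\EE|G_j|^4<\infty$, and only the cluster observes $S_j=G_j+Z_j$, where $Z_j\sim\CN(0,\sigma^2)$ is fresh noise;
\item an \emph{input}: the environment sends a message $A$ to the cluster;
\item an \emph{output}: the cluster sends a message $U$ to the environment.
\end{itemize}
Each choice may depend on everything its author has seen. At a given step, let $G^-$, $S^-$ and $\Pi^-$ denote the earlier letters, observations and messages. Let $G,S,Z,\Pi$ denote the complete sequences. With $\mu=\CN(0,3/4)$, define
\begin{align*}
K&=\sum_{\rm outputs}I(G^-;U|\Pi^-), &
\Phi&=\sum_j\Phi_j,\quad \Phi_j=\EE\,D(P_{S_j|G^-,\Pi^-}\|\mu),\\
I_{\rm out}&=\sum_{\rm outputs}I(S^-;U|G^-,\Pi^-), &
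I_{\rm in}&=\sum_{\rm inputs}I(G^-;A|S^-,\Pi^-).
\end{align*}
Thus $K$ is what the cluster reveals about the letters, and $\Phi$ measures how predictable they are.

\begin{lemma}\label{lem:many}
$K\le2\Phi+2\sum_j\xi(G_j)+2\theta^2(I_{\rm in}+I_{\rm out})$.
\end{lemma}

\begin{IEEEproof}
The joint law is a product of one factor for each party. This gives two facts at every step.
\begin{enumerate}
\item[(a)] Given $(G^-,\Pi^-)$, the state of the environment is independent of the pair formed by $Z$ and the state of the cluster.
\item[(b)] Given $(S^-,\Pi^-)$, an output is independent of $G^-$.
\end{enumerate}
Put
\[
c_j=\EE\,D(P_{S_j|G_j}\|\mu)<\infty,\qquad J_j=I(G_j;S_j|G_{<j},S_{>j},\Pi),\qquad K^*=\sum_j(c_j-J_j).
\]

\emph{Step 1: $K\le K^*$.} Follow $I(G^-;S^-|\Pi^-)$ through the steps. By (a), letter $j$ increases it by $I(G_{\le j};S_j|S^-,\Pi^-)\le c_j$, and an input does not increase it. By (b), an output decreases it by $I(G^-;U|\Pi^-)$. Hence $I(G;S|\Pi)\le\sum_jc_j-K$. On the other hand, $I(G;S|\Pi)=\sum_jI(G;S_j|S_{>j},\Pi)\ge\sum_jJ_j$.

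\emph{Step 2: one letter.} Fix $j$ and condition on $(G_{<j},\Pi^-)$. Let $V_j$ consist of $S_{>j}$ and all messages after letter $j$. By (a), $V_j$ can be generated by a protocol between holders of $G_j$ and $S_j$. The first samples the state of the environment given $G_j$, and the second samples the state of the cluster. They then continue the process, with the first party drawing the later noises and sending the later observations as messages.

We have $I(G_j;S_j|G_{<j},\Pi^-)=c_j-\Phi_j$. Apply Lemma~\ref{lem:one} and average over the conditioning, using the Cauchy--Schwarz inequality for $\xi$. This gives
\begin{equation}\label{eq:letter}
c_j-J_j\le\Phi_j+\xi(G_j)+\theta^2\big[I(G_j;V_j|G_{<j},\Pi^-)+I(S_j;V_j|G_{\le j},\Pi^-)\big].
\end{equation}

\emph{Step 3: the last term.} The $Z_j$ are independent, so
\[
\sum_jI(S_j;V_j|G_{\le j},\Pi^-)\le\sum_jI(Z_j;G,\Pi,Z_{>j})=I(Z;G,\Pi)=I_{\rm out}.
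\]
The last equality is the chain rule over the steps. By (a), letters and inputs contribute zero to it.

\emph{Step 4: the other term.} By (a), $G_j$ is independent of $S_{<j}$ given $(G_{<j},\Pi^-)$. Hence
\[
I(G_j;V_j|G_{<j},\Pi^-)+J_j=I(G_j;S_j,V_j|G_{<j},\Pi^-)\le I(G_j;S_j,V_j|G_{<j},S_{<j},\Pi^-).
\]
Expand the right side by the chain rule over letter $j$ and the later steps. Then sum over $j$, and collect the terms of each step by the chain rule in $G$. Letter $i$ contributes $I(G_{\le i};S_i|S^-,\Pi^-)\le c_i$. An input contributes its term of $I_{\rm in}$, and an output contributes zero by (b). Therefore $\sum_jI(G_j;V_j|G_{<j},\Pi^-)\le K^*+I_{\rm in}$.

Summing \eqref{eq:letter} now gives $K^*\le\Phi+\sum_j\xi(G_j)+\theta^2(K^*+I_{\rm in}+I_{\rm out})$. Since $K^*$ is finite and $\theta^2\le1/2$, the lemma follows.
\end{IEEEproof}

By averaging, Lemma~\ref{lem:many} also holds when all quantities are conditioned on a variable known to both parties from the start.

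\section{Proof of Theorem~\ref{thm:outer}}
\label{app:outer}

Let $\Lc$ and $\Rc$ be the left and right halves of the grid. Take any achievable traffic, and let $R$ be its total rate from $\Lc$ to $\Rc$. Uniform traffic has $R\ge T/4$, so it suffices to bound $R$. We may assume that $n$ is large. Fix a code of $N$ slots. Let $\Theta$ consist of all phases and all messages that originate in $\Rc$. Every mutual information below is conditioned on $\Theta$.

\subsection{Cells, clusters and parameters}

Number the columns of $\Rc$ by their distance from $\Lc$. Split column $1$ into \emph{cells} of side $1$. For $\ell=1,2,4,\ldots,L/4$, split columns $\ell+1,\ldots,2\ell$ into $L/\ell$ square cells of side $\ell$. If $k$ and $k'$ lie in one cell of side $\ell$ and $i\in\Lc$, then
\begin{equation}\label{eq:geom}
r_{ki}\ge\ell,\qquad r_{k'i}\le3r_{ki}.
\end{equation}

For a cell of side $\ell$, put $u=\kappa\ell^{-s}$. If $u\le1$, define $m=u^{-\beta}$ and $\rho^2=\Lambda u$, where
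\[
\beta=\frac{2-s}{2+2s},\ \ \Lambda=1\quad\text{if }w=1,\qquad\qquad
\beta=\frac{2-s}{4+s},\ \ \Lambda=m\quad\text{if }w>1 .
\]
Let $a$ be the largest power of two with $a^s\le\kappa\Lambda m$. In both cases $u\Lambda m\le1$, so $a\le\ell$. We also have
\begin{equation}\label{eq:param}
u\le\rho^2\le\frac1m,\qquad \rho^2a^{-s}\le\frac{2\ell^{-s}}{m},\qquad \frac{m\,a^2\ell^{-s}}{\rho^2}\le\frac{\ell^{2-s}}{m}.
\end{equation}
The last inequality follows from $a^2\le\ell^2(u\Lambda m)^{2/s}$ and the identity $m^2(u\Lambda m)^{2/s}=\Lambda u$, which is what determines $\beta$.

Let $\lambda^2=C_2\log n$ with $C_2$ large. Call the cell \emph{regular} if $u\le1$ and \eqref{eq:theta} holds. For every other cell, set $a=1$ and $\rho^2=1/4$ instead. Tile each cell with \emph{clusters} of side $a$. Write $B(i)$ for the cluster of $i\in\Rc$, and $d_i\ge1$ for the distance from $i$ to $\mathbb Z^2\setminus B(i)$. Since $s<1$, each cluster satisfies
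\begin{equation}\label{eq:depth}
\sum_{i\in B}d_i^{-s}\le Ca^{2-s}.
\end{equation}

\subsection{An equivalent channel}

We construct the noise so that a cluster affects the rest of the network only through a weak public signal. The slot index is omitted where it is clear. Let $\Gamma_{ki}=g_{ki}d_i^{s/2}$ if $i\in\Rc$ and $k\notin B(i)$, and let $\Gamma_{ki}=0$ otherwise. Put $\omega=4\|\Gamma\|^2$, where $\|\Gamma\|$ is the operator norm.

We use the following bound \cite[Theorem~1.5]{Tropp}. For fixed $n\times n$ matrices $M_j$ and independent uniform signs $\varepsilon_j$,
\[
\PP\Big(\Big\|\sum_j\varepsilon_jM_j\Big\|\ge x\Big)\le2n\,e^{-x^2/(2\nu)},\qquad
\nu=\max\Big\{\Big\|\sum_jM_jM_j^*\Big\|,\Big\|\sum_jM_j^*M_j\Big\|\Big\}.
\]
The entries of $\Gamma$ are independent and symmetric. So the bound applies, with $\nu$ the largest row or column sum of $|\Gamma_{ki}|^2$. Nonzero entries have $r_{ki}\ge d_i$. Hence column sums are at most $C$ by \eqref{eq:sum}, and row sums are at most $\sum_{i\ne k}r_{ki}^{-2}\le C\log n$. Therefore
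\begin{equation}\label{eq:omega}
\EE\,\omega\le C(\log n)^2 .
\end{equation}

Define, separately in each of the $w$ coordinates,
\[
U_i=\sqrt\omega\,d_i^{-s/2}X_i+Z^{\rm a}_i\quad(i\in\Rc),\qquad V=\omega^{-1/2}\,\Gamma U+Z^{\rm b},
\]
where $Z^{\rm a}\sim\CN(0,I)$ and $Z^{\rm b}\sim\CN(0,I/4-\Gamma\Gamma^*/\omega)$. Then $V_k$ is the signal that $k$ receives from the nodes of $\Rc$ outside its own cluster, plus white noise of variance $1/4$. For $k\in\Rc$ let
\[
\Delta_k=\sum_{i\in\Lc}g_{ki}X_i,\qquad F_k=\Delta_k+Z_k^{\rm c},\qquad Z_k^{\rm c}\sim\CN(0,\rho^2I_w),
\]
with the value of $\rho$ that belongs to the cell of $k$. Finally, set
\[
Y_k=V_k+F_k+\!\!\sum_{i\in B(k)\setminus k}\!\!g_{ki}X_i+Z_k^{\rm d}\quad(k\in\Rc),\qquad
Y_k=V_k+\sum_{i\in\Lc\setminus k}g_{ki}X_i+Z_k^{\rm d}\quad(k\in\Lc).
\]
Here $Z_k^{\rm d}$ is white, with variance $3/4-\rho^2$ on $\Rc$ and $3/4$ on $\Lc$. Given the phases, the four noises are independent and are drawn afresh in each slot. The total noise is then $\CN(0,I)$, so this is exactly the channel of Definition~1. Within a slot we generate $F$ first, and then $O=(U,Z^{\rm b})$. A superscript $t$ denotes slots $1,\ldots,t$.

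\subsection{Exposing a few clusters}

The next step is a form of the pinning argument of \cite{Mon,RT}. Fix a regular cell and a node $k_0$ in it. For a set $\Pc$ of its clusters, define
\[
\bar X_i^{\Pc}[t]=\EE\big[X_i[t]\,\big|\,\Theta,O^{t-1},F_\Pc^t\big],\qquad
\Psi(\Pc)=\sum_t\sum_{i\in\Lc}r_{k_0i}^{-\alpha}\,\EE\|\bar X_i^\Pc[t]\|^2 .
\]
By \eqref{eq:power} and \eqref{eq:sum}, $0\le\Psi\le\Psi_0:=CwN\ell^{-s}$. Start from $\Pc=\emptyset$, and keep adding a cluster as long as some cluster raises $\Psi$ by more than $\Psi_0/m$. At the end $|\Pc|\le m$. By orthogonality of conditional expectations, every other cluster $B$ of the cell satisfies
\begin{equation}\label{eq:pin}
\sum_t\sum_{i\in\Lc}r_{k_0i}^{-\alpha}\,\EE\big\|\bar X_i^{\Pc\cup\{B\}}[t]-\bar X_i^\Pc[t]\big\|^2\le CwN\ell^{-s}/m .
\end{equation}
Call the clusters in $\Pc$ \emph{exposed}, and likewise all clusters of cells that are not regular. The remaining clusters are \emph{hidden}.

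For a hidden cluster $B$ and $k\in B$, put
\[
\bar\Delta_k=\sum_{i\in\Lc}g_{ki}\bar X_i^\Pc,\qquad \tilde\Delta_k=\Delta_k-\bar\Delta_k .
\]
We view $B$, with its noise $Z_B^{\rm a}$, as the cluster of Lemma~\ref{lem:many}. The rest of the network is the environment. Slot $t$ has the following steps.
\begin{enumerate}
\item The letters are the coordinates of $F_k-\bar\Delta_k=\tilde\Delta_k+Z_k^{\rm c}$, taken node by node over $k\in B$. They are observed through the noise $Z_k^{\rm d}$.
\item The output is $U_B=(U_i)_{i\in B}$.
\item The input is $A=(V_k+\bar\Delta_k)_{k\in B}$.
\end{enumerate}
From these, $B$ can compute its channel outputs $Y_k$. The environment needs only $U_B$ from $B$. After slot $N$ there is one more output, namely the estimates $\hat W_B$ of the messages sent from $\Lc$ to $B$. Let $R_B$ be the total rate of those messages, and let $K_B$ be the quantity $K$ of Lemma~\ref{lem:many}.

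\subsection{Splitting the information flow among the clusters}

Consider an observer who knows $\Theta$. In each slot it sees $F_k$ for all $k$ in exposed clusters, and then $O$. At the end it sees all the estimates $\hat W_B$. Let $W$ be the messages from $\Lc$ to $\Rc$. We claim that
\begin{equation}\label{eq:split}
I(W;\text{observer})\le\sum_{B\text{ exposed}}\ \sum_{k\in B}\sum_t\frac{\EE\|\Delta_k[t]\|^2}{\rho^2}+\sum_{B\text{ hidden}}K_B .
\end{equation}

Apply the chain rule, and let $\Oc$ denote the past of the observer at a given step. The exposed signals $F_k$ contribute at most the first sum, by comparison with $\CN(0,\rho^2I_w)$. The noise $Z^{\rm b}$ contributes nothing.

For the step that reveals $U[t]$, let $\Ec$ consist of $\Oc$, of $F^t$, and of the messages and noises $Z^{\rm d}$ of $\Lc$. In the joint density, $Z_B^{\rm d}$ occurs only in its own Gaussian factor and in the factors for $U_B$. These involve no private variables of any other cluster. Hence, given $\Ec$, the outputs $U_B[t]$ are independent, and the law of $U_B[t]$ depends only on $\Theta$ and on the past of $U_B$ and $V_B+F_B$.

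For exposed $B$ this law is determined by $\Oc$; call it $Q_B$. For hidden $B$ it equals $P_{U_B|G^-,\Pi^-}$, and we put $Q_B=P_{U_B|\Pi^-}$. This too is determined by $\Oc$, because the observer can compute all inputs and outputs of $B$. Thus
\[
I(W;U[t]\,|\,\Oc)\le\EE\,D\Big(P_{U[t]|\Ec}\,\Big\|\,\prod_BQ_B\Big)=\sum_{B\text{ hidden}}I(G^-;U_B[t]\,|\,\Pi^-).
\]
The same argument applies to the final estimates. This proves \eqref{eq:split}.

\subsection{The contribution of a hidden cluster}

Fix a hidden cluster $B$, a node $k\in B$ and a slot $t$. Let $\Gc$ be generated by $\Theta$, $O^{t-1}$, $F_\Pc^t$, $F_B^{t-1}$, and the $F_{k'}[t]$ of the nodes $k'\in B$ that precede $k$. The row $(h_{ki}[t])_i$ is independent of the collection formed by $X[t]$ and all the other variables that generate $\Gc$. Consequently,
\begin{equation}\label{eq:fresh}
(h_{ki}[t])_i\ \text{ is independent of }\ \big(X[t],\ \bar X^\Pc[t],\ \EE[X[t]\,|\,\Gc]\big).
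\end{equation}
Here we use that the transmitters do not know the current phases. We now bound the terms of Lemma~\ref{lem:many}.

\emph{Outputs.} Compare the law of $U_B[t]$ with $\CN(0,I)$. Since $\omega[t]$ is independent of $X[t]$, \eqref{eq:depth} and \eqref{eq:omega} give
\[
I_{\rm out}\le\sum_t\sum_{i\in B}d_i^{-s}\,\EE\,\omega\ \EE\|X_i[t]\|^2+wNR_B\le wN\big(Ca^{2-s}(\log n)^2+R_B\big).
\]

\emph{Inputs.} The white noise in $V_B[t]$ does not involve $Z_B^{\rm a}[t]$. It is therefore independent of $X[t]$, of $\bar X^\Pc[t]$ and of all earlier steps of $B$. Compare the law of $A$ with $\CN(0,I/4)$. By \eqref{eq:fresh}, \eqref{eq:sum} and \eqref{eq:depth},
\[
I_{\rm in}\le4\sum_t\sum_{k\in B}\EE\Big\|\bar\Delta_k+\sum_{i\in\Rc\setminus B}g_{ki}X_i\Big\|^2\le4wN\sum_{k\in B}\sum_{i\notin B}r_{ki}^{-\alpha}\le CwNa^{2-s}.
\]

\emph{Moments and tails.} Write $\tilde\Delta_k=\sum_{i\in\Lc}h_{ki}x_i$, where $x_i=r_{ki}^{-\alpha/2}(X_i-\bar X_i^\Pc)$. For each coordinate $j$ let $v_j=\sum_i|x_{i,j}|^2$, and let $v=\sum_jv_j$. The peak and average constraints give
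\begin{equation}\label{eq:v}
v\le Cu,\qquad \sum_t\EE v\le CwN\ell^{-s},\qquad\text{and so}\quad\sum_t\EE v^2\le Cu\,wN\ell^{-s}.
\end{equation}
Condition on the $x_i$ and use \eqref{eq:fresh}. Direct expansion and Hoeffding's inequality give
\[
\EE\|\tilde\Delta_k\|^4\le2v^2,\qquad \PP(|\tilde\Delta_{k,j}|>y)\le4e^{-y^2/(4v_j)}.
\]
By \eqref{eq:param} and \eqref{eq:theta}, $v_j\le C\rho^2$ and $\rho=O(1/\log n)$. Hence, for large $n$ and $C_2$,
\begin{equation}\label{eq:tails}
\EE\big[|\tilde\Delta_{k,j}|^4e^{3|\tilde\Delta_{k,j}|^2}\big]\le C\,\EE v_j^2,\qquad \xi(\tilde\Delta_{k,j}+Z^{\rm c}_{k,j})\le Cn^{-2}.
\end{equation}

\emph{Predictability.} Let $\Gc_j$ be generated by $\Gc$ and the coordinates of $F_k[t]$ before the $j$-th. It determines $(G^-,\Pi^-)$ for the corresponding letter. By convexity, $\Phi_j\le\EE\,D(P_{S_j|\Gc_j}\|\mu)$. Here $S_j$ is $\tilde\Delta_{k,j}$ plus independent noise of law $\mu$.

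Let $\delta$ and $\delta'$ be conditionally independent copies of $\tilde\Delta_{k,j}$ given $\Gc_j$, and let $\zeta=\frac83\mathrm{Re}(\delta\overline{\delta'})$. A Gaussian integral gives $\chi^2(P_{S_j|\Gc_j}\|\mu)=\EE[e^\zeta|\Gc_j]-1$. Use $D\le\chi^2$, the bound $e^\zeta-1\le\zeta+\zeta^2e^{|\zeta|}$, and $|\zeta|\le3\max\{|\delta|^2,|\delta'|^2\}$. With \eqref{eq:tails}, this gives
\begin{equation}\label{eq:phi}
\Phi_j\le3\,\EE\big|\EE[\tilde\Delta_{k,j}|\Gc_j]\big|^2+C\,\EE v_j^2 .
\end{equation}

The $\sigma$-field $\Gc$ lies between those that define $\bar X^\Pc[t]$ and $\bar X^{\Pc\cup\{B\}}[t]$. So \eqref{eq:fresh}, \eqref{eq:geom} and \eqref{eq:pin} give
\begin{equation}\label{eq:pred}
\sum_t\EE\big\|\EE[\tilde\Delta_k|\Gc]\big\|^2=\sum_t\sum_{i\in\Lc}r_{ki}^{-\alpha}\,\EE\big\|\EE[X_i|\Gc]-\bar X_i^\Pc\big\|^2\le CwN\ell^{-s}/m .
\end{equation}
If $w=1$ then $\Gc_j=\Gc$, and \eqref{eq:pred} controls the first term of \eqref{eq:phi}.

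If $w>1$ we also use the following identity \cite{PP}. Suppose that a bounded real random vector $x$ is observed as $\sqrt\gamma\,x$ plus standard Gaussian noise. Then the derivative in $\gamma$ of the minimum mean square error is $-\EE\|\mathrm{Cov}(x\,|\,\text{observation})\|_F^2$. Its absolute value is at most $\EE\|x\|^4$. Apply this given $\Gc$, for $0\le\gamma\le2/\rho^2$, to get
\[
\sum_j\EE\big|\EE[\tilde\Delta_{k,j}|\Gc_j]\big|^2\le\EE\big\|\EE[\tilde\Delta_k|\Gc,F_k[t]]\big\|^2\le\EE\big\|\EE[\tilde\Delta_k|\Gc]\big\|^2+\frac{4\,\EE v^2}{\rho^2}.
\]
Here $u/\rho^2=1/m$. So by \eqref{eq:v}, the last term sums over $t$ to at most $CwN\ell^{-s}/m$.

In both cases, the second terms of \eqref{eq:phi} sum over $j$ and $t$ to at most $CwN\ell^{-s}/m$, by \eqref{eq:v} and $u\le1/m$. Summing over $k\in B$ gives $\Phi\le CwNa^2\ell^{-s}/m$.

We now apply Lemma~\ref{lem:many}. We have $\theta^2\le C\rho^2(\log n)^2$ and $2\theta^2\le1/2$. Using the middle inequality of \eqref{eq:param}, we obtain
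\begin{equation}\label{eq:KB}
\frac{K_B}{wN}\le C(\log n)^4\,\frac{a^2\ell^{-s}}{m}+\frac{Ca^2}{n^2}+\frac{R_B}{2}.
\end{equation}

\subsection{Summing over the cells}

Divide \eqref{eq:split} by $wN$. An exposed cluster contributes at most $Ca^2\ell^{-s}/\rho^2$.

A regular cell has at most $m$ exposed clusters and at most $\ell^2/a^2$ hidden ones. Apart from the last two terms of \eqref{eq:KB}, it therefore contributes at most $C(\log n)^4\ell^{2-s}u^\beta$, by \eqref{eq:param}.

Any other cell contributes at most $C\ell^{2-s}$. For such a cell, either $u>1$, or \eqref{eq:theta} fails for $\rho^2=\Lambda u$. In the second case $u^\beta=1/m\ge\Lambda u\ge c(\log n)^{-2}$.

The last two terms of \eqref{eq:KB} add up to at most $C+R/2$ over all clusters. Apply Fano's inequality to the left side of \eqref{eq:split}, and let $N\to\infty$. This gives
\[
R\le\frac R2+C+C(\log n)^4\sum_{\ell}\frac L\ell\,\ell^{2-s}\min\big\{1,(\kappa\ell^{-s})^\beta\big\},
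\]
where $\ell$ runs over $O(\log n)$ powers of two. On $[1,L]$, the summand increases up to $\ell_0$ and is a constant times a power of $\ell$ from there on. It is therefore largest at $\ell_0$ or at $L$, and
\[
R\le C(\log n)^5\,\ell_0^{2-s}\max\Big\{\frac L{\ell_0},\Big(\frac L{\ell_0}\Big)^{2-s(1+\beta)}\Big\}.
\]
Finally, $s(1+\beta)$ equals $(\alpha^2-4)/(2\alpha-2)$ if $w=1$, and $6(\alpha-2)/(\alpha+2)$ if $w>1$. \hfill$\blacksquare$

\end{document}
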